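\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\T{\mathbb T}\def\TC{\mathbb T_{\mathbb C}}
\def\cS{\mathcal S}\def\cN{\mathcal N}\def\cG{\mathcal G}\def\cZ{\mathcal Z}
\def\sX{\mathscr X}\def\sI{\mathscr I}

\title{Holomorphic Reducibility in Sasakian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Sasaki version of the de Rham decomposition theorem requires neither extra automorphisms nor a parallel splitting. If the transverse holomorphic tangent bundle of a compact Sasaki manifold with finite fundamental group is the direct sum of two non-zero holomorphic subbundles, integrable or not, then the Reeb field is quasi-regular. If the manifold is simply connected and the summands are integrable, a change of transverse K\"ahler potential turns it into a join. For an arbitrary fundamental group we show that a splitting forces the ray of the Reeb field to be defined over a number field, and we bound the degree of this field sharply.
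\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Sasakian geometry the role of the product is played by the \emph{join}, a circle orbibundle over the product of the K\"ahler quotients of two quasi-regular Sasaki manifolds \cite[\S 7.6]{BG}. Its infinitesimal counterpart is due to He and Sun \cite{HS}: a Sasakian structure $\cS=(\xi,\eta,\Phi,g)$ is \emph{reducible} if the contact bundle is the orthogonal sum of two non-zero $\Phi$-invariant subbundles which are parallel for the transverse Levi-Civita connection. He and Sun proved under curvature assumptions that compact reducible structures are quasi-regular. They asked whether this holds in general, at least on simply connected manifolds.

Boyer, Huang, Legendre and T{\o}nnesen-Friedman \cite[Theorem 1.1]{BHLT} proved quasi-regularity when each of the two pieces has an automorphism group of dimension greater than one. They deduced that such a structure is a join if the manifold is simply connected.

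Here we remove the hypothesis on automorphisms, and we also remove the metric from the notion of reducibility. Throughout, $M$ is a compact connected manifold of dimension $2n+1$ with a Sasakian structure $\cS$, and $\nu=TM/\R\xi$ is its transverse holomorphic tangent bundle. Joins are understood up to transverse homothety.

\begin{Def}
A {\bf holomorphic splitting} of $\cS$ is a decomposition $\nu=\nu_1\oplus\nu_2$ into complex subbundles of ranks $n_1,n_2>0$ which are invariant under the Reeb flow and holomorphic on its local orbit spaces. A summand is {\bf integrable} if it is closed under the Lie bracket on these spaces. If a holomorphic splitting exists, $\cS$ is {\bf holomorphically reducible}.
\end{Def}

A reducible structure has a holomorphic splitting with integrable summands. A general holomorphic splitting need not be orthogonal, parallel or integrable; see \cite[\S 2.2]{Be}.

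\subsection{Does a Holomorphic Splitting Force a Join?}
Our main result is the following.

\begin{thm}\label{main}
Let $\cS$ be a Sasakian structure with a holomorphic splitting on a compact connected manifold $M$.
\begin{enumerate}
\item If $\pi_1(M)$ is finite, then $\xi$ is quasi-regular.
\item Suppose that $M$ is simply connected and that both summands are integrable. Then for some basic function $\varphi$ the Sasakian structure with contact form $\eta+d^c\varphi$ is the join of two compact simply connected quasi-regular Sasaki manifolds, and the splitting is that of the join.
\end{enumerate}
\end{thm}

Thus the transverse holomorphic tangent bundle of a compact irregular Sasaki manifold with finite fundamental group is indecomposable. For parallel splittings no change of potential is needed, and we obtain the answer to the simply connected question of He and Sun.

\begin{cor}\label{deRham}
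Every reducible Sasakian structure on a compact simply connected manifold is a join.
\end{cor}

A sign on the basic first Chern class makes integrability automatic.

\begin{cor}\label{type}
A Sasakian structure of positive, negative or null type on a compact simply connected manifold is holomorphically reducible if and only if a change of transverse K\"ahler potential makes it a join of two Sasaki manifolds of dimension at least three.
\end{cor}

We do not know whether integrability can be dropped from Theorem \ref{main}(2) in general; see Remark \ref{open}.

For compact K\"ahler manifolds, Beauville \cite{Be} conjectured that an integrable splitting of the tangent bundle comes from a product decomposition of the universal cover. This is proved in the recent preprint \cite{OA1}, which gives Theorem \ref{main}(2) for regular structures. Integrability is known to be automatic on varieties of Fano type \cite{Ho26} and on rationally connected manifolds \cite{OA2}. These results do not apply to irregular Reeb flows, whose orbit spaces are not Hausdorff.

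\subsection{Which Irregular Sasakian Structures Split?}
Theorem \ref{main}(1) fails for infinite fundamental groups, but there are strong restrictions. The \emph{rank} $k$ of $\cS$ is the dimension of the torus obtained by closing up the Reeb flow. Let $K_\xi\subset\R$ be the field generated by the ratios of the coordinates of $\xi$ in an integral basis of the Lie algebra of this torus. Then $\xi$ is quasi-regular exactly when $K_\xi=\Q$.

\begin{thm}\label{general}
Let $\cS$ be an irregular Sasakian structure of rank $k$ with a holomorphic splitting on a compact connected manifold $M^{2n+1}$. Let $\T$ be a torus of automorphisms of $\cS$ which contains the Reeb flow and preserves the splitting. Then the summands can be numbered so that
\begin{enumerate}
\item the vector fields generating $\T$ have no component in $\nu_2$;
\item $\nu_1$ is integrable;
\item $K_\xi$ is a number field, and its degree $d$ satisfies $n_2d\le n+1-k$.
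\end{enumerate}
For all $n_2\ge1$ and $2\le k\le d$ there are examples with equality in (3).
\end{thm}

Part (1) is the holomorphic form of the quasi-regularity statement of \cite{BHLT}, where the hypothesis provides a torus with components in both summands. One always has $2\le k\le d$, so (3) gives $n_2<n/2$. In particular, whatever the fundamental group, $\nu$ is indecomposable on every irregular Sasaki $5$-manifold, and also whenever the ray of $\xi$ is transcendental.

The proofs run as follows. In Section \ref{discs} we extend every holomorphic disc in the K\"ahler cone to a bidisc whose two directions follow the two summands. In Section \ref{leaves} we deduce that, on a simply connected manifold, an integrable summand containing the torus orbits has algebraic leaves. In Section \ref{irregular} we express the rotation numbers of the Reeb flow as ratios of Chern classes, and show that algebraic leaves make them rational. Section \ref{joins} contains the construction of the join and the examples.

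\section{Background}

We refer to \cite{BG} for Sasakian geometry. From now on a holomorphic splitting is fixed, together with a torus $\T$ of automorphisms which contains the Reeb flow and preserves the splitting. The closure of the Reeb flow is such a torus. We write $\TC$ for the complexification, and regard characters also as linear forms on the Lie algebra.

\subsection{The K\"ahler Cone}
The cone $Y=M\times\R^+$ embeds equivariantly in some $\C^N$ so that $\overline Y=Y\cup\{0\}$ is an irreducible affine variety; see \cite{vC} and \cite[\S2]{CS}. The torus acts on the coordinate $y_j$ through a character $\chi_j$ with $b_j:=\chi_j(\xi)>0$. We may assume that no $y_j$ vanishes identically on $Y$. We keep the letter $\xi$ for the holomorphic vector field $\sum b_jy_j\partial/\partial y_j$, and write its flow as
$$e^h\cdot y=(e^{b_1h}y_1,\dots,e^{b_Nh}y_N),\qquad h\in\C.$$
The radial function satisfies $r(e^h\cdot y)=e^{\operatorname{Re}h}r(y)$, so it is comparable with $\max_j|y_j|^{1/b_j}$.

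The form $\omega=dd^c\log r$ is a positive multiple of the pull-back of the transverse K\"ahler form. It defines a Hermitian norm on $Q=TY/\C\xi$ which is invariant under the flow. The splitting gives $Q=Q_1\oplus Q_2$ with projections $P_1,P_2$. As $M$ is compact, there is a constant $\kappa$ with
\begin{equation}\label{bound}
|P_iv|\le\kappa|v|\qquad\text{for all } v\in Q.
\end{equation}
Let $E_i\subset TY$ be the preimage of $Q_i$. Then $E_1+E_2=TY$ and $E_1\cap E_2=\C\xi$, and $E_i$ is integrable exactly when $\nu_i$ is.

A rational vector close to $\xi$ generates a subgroup $\C^*\subset\TC$ with positive weights, and $Y/\C^*$ is projective. By Chow's theorem the $\TC$-invariant bundles $E_i$ are algebraic. Likewise, $\TC$-invariant meromorphic functions on $Y$ are rational, and $\TC$-invariant holomorphic functions are constant.

\subsection{The Partial Connection}
Let $v$ be a local holomorphic section of $E_2$, and let $s$ be one of $Q_1$ with a lift $\tilde s$ to $E_1$. Put
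\begin{equation}\label{bott}
\nabla_vs=P_1[v,\tilde s].
\end{equation}
This does not depend on the lift, because $[\xi,E_2]\subset E_2$. It is tensorial in $v$ and satisfies the Leibniz rule in $s$. So $\nabla$ is a $\TC$-invariant holomorphic partial connection on $Q_1$ along $E_2$, and $\nabla_\xi$ is the Lie derivative $\mathcal L_\xi$. No integrability is needed, and the indices can be interchanged. This is the Bott connection as used in \cite[Lemma 3.1]{Be}.

\subsection{Foliations and Positivity}
A real curve class $\gamma$ on a projective manifold $Z$ is \emph{movable} if it is non-negative on effective divisors. A divisor which is not pseudo-effective is negative on some movable class. Slopes with respect to $\gamma$ give Harder--Narasimhan filtrations, and $\mu_{\min}$ is additive under tensor products modulo torsion \cite{GKP,CP}. We call a variety rationally connected if its smooth projective models are.

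\begin{thm}[Campana--P\u aun \cite{CP}]\label{CPthm}
A foliation $F\subset TZ$ with $\mu_{\min}(F)>0$ for some movable class is algebraically integrable, and its general leaf is rationally connected.
\end{thm}

The Lie bracket induces a linear map $\Lambda^2F\to TZ/F$. Hence a saturated subsheaf $F\subset TZ$ is a foliation as soon as
\begin{equation}\label{slope}
2\mu_{\min}(F)>\mu_{\max}(TZ/F).
\end{equation}
The same argument applies to the maximal destabilizing subsheaf of a foliation $\cG$. So if $K_\cG=\det\cG^*$ is not pseudo-effective, then $\cG$ contains a non-zero algebraically integrable foliation with rationally connected general leaf.

Demailly \cite{De} proved the following. If $A$ is a pseudo-effective line bundle on a compact K\"ahler manifold and $\theta\neq0$ is a holomorphic section of $\Omega^m\otimes A^{-1}$, then $\ker\theta=\{v\mid i_v\theta=0\}$ is integrable. We need this on cones.

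\begin{lemma}\label{demailly}
Let $W\subset\C^N\setminus\{0\}$ be a smooth connected closed subvariety, invariant under a diagonal $\C^*$-action with positive weights. Let $A$ be an equivariant line bundle on $W$ having an invariant singular Hermitian metric of semipositive curvature. If $\theta\ne0$ is an invariant holomorphic section of $\Omega^m_W\otimes A^{-1}$ whose kernel contains the generator of the action, then $\ker\theta$ is integrable.
\end{lemma}

\begin{proof}
Let $k_j$ be the weights. The preimage of $W$ under $(x_j)\mapsto(x_j^{k_j})$ has a component which maps onto $W$ and is the cone over a projective variety. Resolving this variety, we get a principal $\C^*$-bundle over a projective manifold with an equivariant generically finite map onto $W$. The pull-backs of $A$, its metric and $\theta$ descend to that manifold, where Demailly's theorem applies. Integrability can be checked at a general point.
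\end{proof}

\section{Extending Holomorphic Discs}\label{discs}

Let $\Delta$ be the unit disc. A holomorphic map $F(z,w)$ from an open subset of $\C^2$ to $Y$ is \emph{split} if $F_z\in E_1$ and $F_w\in E_2$. Neither summand is assumed integrable in this section.

\begin{thm}\label{bidisc}
For every holomorphic map $u:\Delta\to Y$ there is a split map $F:\Delta\times\Delta\to Y$ with $F(z,z)=u(z)$.
\end{thm}

The combination of an area estimate from Stokes' theorem with Hartogs extension is the method of \cite{OA1} for integrable splittings on compact K\"ahler manifolds. The Cauchy problem below appears in \cite{OA2}, where the analogue of Theorem \ref{bidisc} is proved for rational curves in projective manifolds. We have neither product charts nor a compact K\"ahler target, and use the affine variety $\overline Y$ instead. The new difficulty is to keep the maps away from its vertex.

\subsection{Germs of Split Maps}
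Call two holomorphic maps $F,F'$ into $Y$ \emph{equivalent} if locally $F'=e^h\cdot F$ with $h$ holomorphic. The function $h$ is unique up to a constant. Equivalent maps pull $\omega$ back to the same form, and if one is split so is the other.

\begin{lemma}\label{gauge}
\begin{enumerate}
\item Two holomorphic maps from a connected manifold to $Y$ which are equivalent near one point are equivalent.
\item Let $F_a$ be maps on the members of an open cover of a disc or bidisc, equivalent on overlaps. Then some globally defined holomorphic map is equivalent to all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two maps have the same non-zero components. For these the forms $b_j^{-1}d\log(F_j'/F_j)$ agree near one point, hence everywhere. Along an irreducible hypersurface their common residue is $b_j^{-1}(\operatorname{ord}F_j'-\operatorname{ord}F_j)$. Some $F_j$ has order zero, so the residue is non-negative. By symmetry it is zero. Thus all $F_j'/F_j$ are units, and $h$ continues analytically along every path.

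(2) Write $F_a=e^{h_{ab}}\cdot F_b$. The $dh_{ab}$ form a cocycle of closed holomorphic $1$-forms. It is a coboundary, since $H^1(\mathcal O)=H^2(\C)=0$. After refining the cover and replacing the $F_a$ by equivalent maps, the $h_{ab}$ are locally constant. Then a germ of $F_a$ continues along every path, and the monodromy theorem applies.
\end{proof}

Let $\sX\to\C^2$ be the \'etal\'e space of germs of split maps modulo equivalence. It is Hausdorff by Lemma \ref{gauge}(1). In a Hausdorff \'etal\'e space, continuation along a path is unique. If continuation is possible along all paths of a continuous family, with continuously varying initial germs, then the resulting germs vary continuously.

We also use the coordinates $(\zeta,t)$ given by $z=\zeta+t$, $w=\zeta-t$. Since $F_\zeta=F_z+F_w$ and $F_t=F_z-F_w$, a map is split if and only if
\begin{equation}\label{CK}
F_t=(P_1-P_2)F_\zeta\quad\text{in }Q.
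\end{equation}
On a local orbit space of $\xi$ this is a Cauchy--Kovalevskaya system. Therefore a holomorphic disc $u(\zeta)$, placed at any level $t=t_0$, determines a unique section of $\sX$ over that disc. Conversely, by Lemma \ref{gauge}(2), every section over such a disc arises in this way.

The Cauchy--Kovalevskaya theorem also gives uniformity. If $u_l\to u$ uniformly near $\zeta_0$ and $u(\zeta_0)\in Y$, then for large $l$ the solutions with data $u_l$ exist on a bidisc of fixed size about the initial point.

\subsection{Avoiding the Vertex}
The proof of the next lemma uses Kiselman's directional Lelong numbers.

\begin{lemma}\label{lelong}
There is no holomorphic germ $F:(\C^2,0)\to(\overline Y,0)$ with $F^{-1}(0)=\{0\}$ which is split away from the origin.
\end{lemma}

\begin{proof}
After rescaling, suppose that $F$ has these properties near the closed unit bidisc in the coordinates $(z,w)$. For $x=(x_1,x_2)$ in the closed negative quadrant, let $\Psi(x)$ be the mean of $\log r\circ F$ over the torus $|z|=e^{x_1}$, $|w|=e^{x_2}$. Up to a fixed positive factor, the second derivative of $\Psi$ in a real direction $(p,q)$ is the mean of $|pzF_z+qwF_w|^2$. So $\Psi$ is convex. Taking $(p,q)=x$ and using \eqref{bound}, we get
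\begin{equation}\label{hess}
0\le x_1^2\Psi_{11}\le\kappa^2\big(x_1^2\Psi_{11}+2x_1x_2\Psi_{12}+x_2^2\Psi_{22}\big).
\end{equation}

The functions $(\Psi(Rx)-\Psi(0))/R$ also satisfy \eqref{hess}. By convexity they increase with $R$. As $\Psi$ is bounded above, they converge as $R\to\infty$ to a finite convex function $\psi\le0$, which is lower semicontinuous and homogeneous of degree one. Since $F$ has no zero on the boundary of the bidisc, $\psi$ vanishes on the two boundary rays of the quadrant. Being non-positive and lower semicontinuous, it is continuous there.

In the open quadrant $\psi$ satisfies \eqref{hess} in the sense of distributions, and the right side vanishes by homogeneity. Hence $\psi_{11}=0$. With homogeneity this makes $\psi$ linear, and the boundary values give $\psi=0$. On the other hand $F(0)=0$ gives
$$\log r\circ F\le c\log\max(|z|,|w|)+C$$
with $c>0$. So $\psi(-1,-1)\le-c$, a contradiction.
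\end{proof}

\begin{lemma}\label{hartogs}
Every section of $\sX$ over the Hartogs figure
$$H=\{|\zeta|<1,\ |t|<\delta\}\cup\{1-\delta<|\zeta|<1,\ |t|<1\}$$
extends to the bidisc $\{|\zeta|<1,\ |t|<1\}$. The same holds after translating and rescaling $\zeta$ and $t$ separately.
\end{lemma}

\begin{proof}
Let $F$ stand for local representatives of the section. Discard the components which vanish identically, and assume that $F_1$ remains. The divisor $D$ of $F_1$ and the closed meromorphic forms
$$\theta_j=b_j^{-1}d\log F_j-b_1^{-1}d\log F_1$$
are well defined on $H$. By Levi's theorem the $\theta_j$ extend meromorphically to the bidisc. The $F_j$ have no common zero, so the multiplicity of any curve $C\subset H$ in $D$ is $-b_1\min_j\operatorname{Res}_C\theta_j$. Residues of closed forms are constant along irreducible curves. Hence this formula extends $D$ to an effective divisor on the bidisc, say the divisor of a holomorphic function $f$.

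Choose the local representatives so that $F_1=f$. They then differ by constant functions $h$. As $H$ is simply connected, they continue to a single split map $H\to Y$. By Hartogs' theorem this extends to a holomorphic map $F$ from the bidisc to $\overline Y$, which is split outside $F^{-1}(0)$ by the identity principle.

The analytic set $F^{-1}(0)$ misses $H$, so it projects properly to the $t$-disc. A curve in it would project onto that disc and meet $H$. Thus $F^{-1}(0)$ is discrete, and it is empty by Lemma \ref{lelong}. The centre and radii of the figure played no role.
\end{proof}

\subsection{The Area Estimate}
The \emph{area} of a holomorphic disc $u$ in $Y$ is $\int u^*\omega$.

\begin{lemma}\label{compact}
\begin{enumerate}
\item Let $u_l:\Delta\to Y$ have bounded areas. After passing to a subsequence and to equivalent maps, they converge locally uniformly to a map $u:\Delta\to\overline Y$ with $u^{-1}(0)$ discrete.
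\item There is $\epsilon>0$ with the following property. If a disc of radius $\rho$ centred at $\zeta_0$ has area less than $\epsilon$, then the germ which it determines at $(\zeta_0,t_0)$ continues over $\{\zeta=\zeta_0,\ |t-t_0|<\epsilon\rho\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subharmonic function $\log r\circ u_l$ is the sum of the Green potential of its Laplacian and the real part of a holomorphic function $h_l$. Replace $u_l$ by $e^{-h_l}\cdot u_l$. Then
$$r\circ u_l\le1,\qquad \|\log r\circ u_l\|_{L^1(\Delta)}\le C\operatorname{area}(u_l).$$
Montel's theorem gives a limit $u$, and Fatou's lemma shows that $u\not\equiv0$. This proves (1).

If the areas tend to zero, the same estimate gives $r\circ u\equiv1$, so $u(0)\in Y$. Statement (2) is invariant under rescaling $\zeta$ and $t$ by a common factor. So it follows by contradiction from the uniform local solvability of \eqref{CK}.
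\end{proof}

\begin{prop}\label{propagate}
Put $K=\max(2\kappa,1/\epsilon)$. For every holomorphic map $u:\{|\zeta|<\rho\}\to Y$, the germ which $u$ determines at $(\zeta,t)=(0,0)$ continues along the segment $\zeta=0$, $0\le t<\rho/K$.
\end{prop}

\begin{proof}
Shrinking $\rho$ slightly, we may assume that $u$ has finite area. For $0\le s<\rho/K$ let $D_s=\{|\zeta|<\rho-Ks,\ t=s\}$. We extend the section from $D_0$ to the union of all $D_s$.

First, as long as the section exists, the area of $D_s$ is at most that of $D_0$. Indeed, fix $\rho'<\rho$ and let $a(s)$ be the area of $\{|\zeta|\le\rho'-Ks,\ t=s\}$. The pull-back of $\omega$ is closed, so Stokes' theorem expresses $a'(s)$ as an integral over the boundary circle. This circle moves with unit speed in $t$ and inwards with speed $K$. By the Cauchy--Schwarz inequality,
$$a'(s)\le\oint\big(|F_t|-K|F_\zeta|\big)\,|F_\zeta|\,|d\zeta|.$$
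The integrand is non-positive by \eqref{CK} and \eqref{bound}.

Next suppose that the section exists for $0\le s\le\tau$. Since $D_\tau$ has finite area, its part within some distance $2d_0$ of the boundary has area less than $\epsilon$. Consider a point of $D_\tau$ at distance $d<d_0$ from the boundary. By Lemma \ref{compact}(2) its germ continues in the $t$-direction for all times less than $d/K$, that is, until the point leaves $\bigcup D_s$. The other points of $D_\tau$ form a compact set, so their germs continue for a uniform time. Hence the section extends beyond $\tau$.

Finally suppose that the section exists for $0\le s<\tau$, where $\tau<\rho/K$. Take $s_l\uparrow\tau$, and apply Lemma \ref{compact}(1) to the discs $|\zeta|<\rho-K\tau$ at the levels $s_l$. Around any given $\zeta_0$ choose a small circle on which the limit has no zero. By uniform local solvability there are an annulus $A$ containing this circle and $\delta>0$ such that, for large $l$, the section at level $s_l$ extends to $A\times\{|t-s_l|<\delta\}$.

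Fix such an $l$ with $\tau-s_l<\delta$. The section also extends to a neighbourhood of the closed disc bounded by the circle at level $s_l$. It is therefore defined on a Hartogs figure. By Lemma \ref{hartogs} it extends to a bidisc containing $(\zeta_0,\tau)$. So the section extends to $D_\tau$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bidisc}]
Let $a\le1$ be the supremum of those $x<1$ such that, for \emph{every} $u:\Delta\to Y$, the germ at the origin continues along $(z,w)=(s,-s)$, $0\le s\le x$. By Proposition \ref{propagate}, $a>0$.

Every point of $\Delta\times\Delta$ has the form $(g(x),g(-x))$ with $g\in\operatorname{Aut}\Delta$ and $0\le x<1$. The path $(g(s),g(-s))$, $0\le s\le x$, starts on the diagonal and depends only on the point, continuously. Composition with $(g,g)$ preserves split maps. So each $u$ determines a section of $\sX$ over
$$\Omega=\Big\{(z,w)\in\Delta\times\Delta\ \Big|\ \frac{|z-w|}{|1-z\bar w|}<\frac{2a}{1+a^2}\Big\}.$$

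Suppose that $a<1$. At $(z,w)=(\zeta+x,\zeta-x)$ the left side of the inequality is at most $2x/(1+x^2-|\zeta|^2)$. Hence for $x<a$ close to $a$ the set $\Omega$ contains the disc $t=x$, $|\zeta|<\rho_x$, where $\rho_x^2=(1-a^2)(a-x)$. By Proposition \ref{propagate} the germ continues along $\zeta=0$ for $t<x+\rho_x/K$. This bound does not depend on $u$, and it exceeds $a$ when $x$ is close to $a$. This is a contradiction.

Thus $a=1$. Lemma \ref{gauge}(2) gives a split map $F$ on $\Delta\times\Delta$ with $F(z,z)=e^{h(z)}\cdot u(z)$, and $e^{-h(z)}\cdot F(z,w)$ is the required map.
\end{proof}

\section{Leaves in Simply Connected Sasaki Manifolds}\label{leaves}

In this section $M$ is simply connected and $E_1$ is integrable. The bundle $E_2$ is arbitrary.

\subsection{Continuation of First Integrals}
Theorem \ref{bidisc} lets $E_2$ play the part of an Ehresmann connection in the sense of Blumenthal and Hebda \cite{BH}.

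\begin{prop}\label{continue}
\begin{enumerate}
\item Let $H\supset E_2$ be an integrable holomorphic subbundle of $TY$ over a dense Zariski open set $Y'$. Let $L$ be the leaf of $E_1$ through a point $y_0\in Y'$, and $\tilde L$ its universal cover, based over $y_0$. Let $h$ be a meromorphic function on $\tilde L$ annihilated by $H\cap E_1$ over $Y'$. Then there is a meromorphic function $\tilde h$ on $Y$, annihilated by $H$, which restricts to $h$ on a plaque of $L$ at $y_0$. If $h$ is holomorphic everywhere, or at the base point, then so is $\tilde h$.
\item If $E_2$ is integrable, then $Y$ carries a closed semipositive $(1,1)$-form with kernel $E_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\sI$ be the Hausdorff \'etal\'e space of germs of meromorphic functions on $Y$ annihilated by $H$ over $Y'$. We make two local observations.

(a) \emph{Every germ in $\sI$ continues along every path in a holomorphic disc tangent to $E_2$.} Locally the disc is a trajectory of a time-dependent holomorphic section of $E_2$. The flow of this section preserves $H$ for small time near points of $Y'$. By the identity principle it preserves $H$ wherever this makes sense. So it transports germs of $\sI$ to germs of $\sI$. These germs are annihilated by $E_2$, so the transport is analytic continuation.

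(b) \emph{For $x\in L$, restriction identifies $\sI_x$ with the germs on the plaque at $x$ which are annihilated by $H\cap E_1$.} Choose local sections $v_1,\dots,v_{n_2}$ of $E_2$ spanning a complement of $E_1$. The map
$$(x',a)\mapsto\exp(a_1v_1)\circ\dots\circ\exp(a_{n_2}v_{n_2})(x'),$$
with $x'$ in the plaque, gives coordinates near $x$. Elements of $\sI_x$ are independent of $a$. Conversely, extend a germ on the plaque independently of $a$. The extension is constant on the leaves of $H$ near those points of the plaque which lie in $Y'$. Such points are dense in $L$, so the extension is in $\sI_x$ by the identity principle.

By (b), $h$ defines a germ in $\sI_{y_0}$ which continues along every path in $L$. Let $c:[0,1]\to Y$ be a real analytic path from $y_0$. It extends holomorphically to a simply connected neighbourhood of $[0,1]$. By Theorem \ref{bidisc} there is a split map $F$ near $[0,1]^2$ with $F(s,s)=c(s)$.

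For each $s$, follow the image under $F$ of the segment from $(0,0)$ to $(s,0)$, and then that of the segment from $(s,0)$ to $(s,s)$. The first part lies in $L$, and (a) applies to the second. So the germ continues along this path. The final germs depend continuously on $s$, and give a continuation along $c$.

Now $Y$ is simply connected. Any two real analytic paths with the same ends are homotopic through such paths: approximate a homotopy by polynomials in $\C^N$ with the same ends, and project back to $Y$. The end point can be varied in the same way. So continuation defines a global section $\tilde h$ of $\sI$. Both (a) and (b) preserve holomorphic germs.

(2) Define $r_0$ by $\sum|y_j|^2r_0^{-2b_j}=1$. Then $dd^c\log r_0$, the transverse K\"ahler form of a weighted sphere, is real analytic and semipositive with kernel $\C\xi$. Restrict it to a leaf $L$ of $E_1$. Let $\sI$ now consist of the germs of real analytic closed semipositive $(1,1)$-forms with kernel $E_2$. These are the pull-backs of real analytic K\"ahler forms on the local leaf spaces of $E_2$. So $\sI$ is Hausdorff, (a) holds, and the form on $L$ extends uniquely to a section of $\sI$ along $L$. The rest of the argument is unchanged.
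\end{proof}

\subsection{Algebraicity of the Leaves}

\begin{prop}\label{algebraic}
Suppose that $M$ is simply connected, that $E_1$ is integrable, and that the orbits of $\TC$ are tangent to $E_1$. Then the leaf $L$ of $E_1$ through a general point is a closed algebraic subvariety of $Y$, and every rational map from $L$ to an abelian variety is constant.
\end{prop}

\begin{proof}
Consider dominant $\TC$-invariant rational maps $q:Y\dashrightarrow Z$ to projective manifolds whose general fibres are irreducible, rationally connected and tangent to $E_1$. The rational quotient by $\TC$ is one. Choose $q$ with $\dim Z$ minimal. By flattening and resolution we may assume that no divisor of $Y$ is mapped into a subset of codimension at least two. Put $R=\ker dq$.

Since $R\subset E_1$ and the general fibres are connected, $E_1$ is the inverse image of a foliation $\cG$ on $Z$, of rank $m$ say. The bundle $K_\cG$ is pseudo-effective. Otherwise $\cG$ would contain a non-zero algebraically integrable foliation with rationally connected leaves. Their preimages under $q$ would be rationally connected by \cite{GHS}, contradicting minimality.

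We claim that $H=E_2+R$ is integrable. This is clear if $m=0$. Otherwise let $Y^\circ$ be the open set where $q$ is regular and takes values outside the singular set of $\cG$. Its complement has codimension at least two. As $dq$ kills $\xi$, we have on $Y^\circ$ an invariant bundle map
$$dq\circ P_1:TY\longrightarrow Q_1\longrightarrow q^*\cG.$$
At a general point it is onto with kernel $H$. Its $m$-th exterior power is an invariant $m$-form with values in $(q^*K_\cG)^{-1}$ and with kernel $H$. The line bundle $q^*K_\cG$ is given by an invariant divisor, so it extends to $Y$. Its semipositive singular metric and the form extend across codimension two. Lemma \ref{demailly} proves the claim.

Let $Y'$ be a dense Zariski open set on which $q$ is a submersion with irreducible rationally connected fibres and $H$ is a subbundle. There $H\cap E_1=R$ and $R\cap E_2=\C\xi$. Take $y_0\in Y'$, with leaf $L$. Let $f_1,\dots,f_l$ be the pull-backs of rational functions on $Z$ which are local coordinates at $q(y_0)$. By Proposition \ref{continue}, $f_j|_L$ extends to a meromorphic function $\tilde f_j$ on $Y$, holomorphic at $y_0$ and annihilated by $H$. It is $\TC$-invariant, hence rational.

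The rational functions $g_j=f_j-\tilde f_j$ vanish on the plaque at $y_0$. On $E_2$ we have $dg_j=df_j$, and these forms have rank $n_2$ at $y_0$. This is the codimension of $L$. So near $y_0$ the plaque coincides with the algebraic set $\{g_1=\dots=g_l=0\}$. The component of this set through $y_0$ has the dimension of $L$ and is tangent to $E_1$. Since $E_1$ is a foliation without singularities, the closure of that component in $Y$ is the leaf $L$.

A rational map from the smooth variety $L$ to an abelian variety $\C^g/\Gamma$ is a morphism. It is constant on the rationally connected fibres of $q|_{Y'}$ contained in $L$. So the components of its lift $\tilde L\to\C^g$ are annihilated by $R$. By Proposition \ref{continue} they extend to $\TC$-invariant holomorphic functions on $Y$, and are therefore constant.
\end{proof}

\section{Irregular Sasakian Structures}\label{irregular}

We now allow any fundamental group and make no integrability assumption. We suppose that $\dim\T\ge2$, as is the case if $\xi$ is irregular.

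\subsection{An Extremal Family of Closed Reeb Orbits}
We use the open cell of a Bia{\l}ynicki-Birula decomposition. The weights $\chi_j$ generate a strictly convex rational polyhedral cone. Let $\chi$ be the primitive character on one of its edges, and put $\T_0=\ker\chi$. Choose a one-parameter subgroup $\sigma$ of $\TC$ on which $\chi$ vanishes and on which all $\chi_j$ off that edge are positive.

Let $Y_0\subset Y$ be the fixed set of $\sigma$. It is smooth. The limit $\varpi(y)=\lim_{s\to0}\sigma(s)y$ is a coordinate projection of $\C^N$. It retracts the dense Zariski open set $U=\{y\in Y\mid\varpi(y)\neq0\}$ onto $Y_0$, so $Y_0$ is non-empty and connected. The group $\T_0$ acts trivially on $Y_0$, and hence the Reeb orbits in $Y_0$ are closed.

Along $Y_0$ we have $Q=V\oplus\cN$. Here $V=TY_0/\C\xi$, and $\cN$ is the sum of the non-trivial weight bundles of $\T_0$. The action of $\T_0$ on $\cN$ is faithful, because a compact group acting effectively on a connected manifold acts faithfully on the tangent space at a fixed point. The $P_i$ commute with $\T_0$, so
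$$V=V_1\oplus V_2,\qquad \cN=\cN_1\oplus\cN_2,\qquad Q_i|_{Y_0}=V_i\oplus\cN_i.$$

\begin{lemma}\label{both}
If $\cN_1\ne0$ and $\cN_2\neq0$, then $\xi$ is quasi-regular.
\end{lemma}

\begin{proof}
Fix $y\in Y_0$ and a non-zero vector $v\in E_2$ at $y$ of non-trivial $\T_0$-weight $\beta$. By averaging, extend $v$ to a local holomorphic section $X$ of $E_2$ with $g_*X=\beta(g)X$ for $g\in\T_0$. The integral curve $c$ of $X$ through $y$ satisfies $g\,c(z)=c(\beta(g)z)$. So for small $z\ne0$ the $\TC$-orbit of $c(z)$ has tangent space $\C\xi\oplus\C c'(z)\subset E_2$, and its closure contains $y$.

The normalization of the closure of this orbit in $\C^N$ is an affine toric surface with a fixed point. Removing that point gives a smooth surface $S=(\C^2\setminus\{0\})/\Z_l$ with finite fundamental group. It comes with a finite equivariant map $f:S\to Y$ tangent to $E_2$, whose image contains $y$.

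The partial connection \eqref{bott} pulls back to a holomorphic connection on $f^*Q_1$. It is invariant and $\nabla_\xi=\mathcal L_\xi$, so its curvature is annihilated by $\xi$. As $\dim S=2$, the connection is flat, and its holonomy is finite. Parallel transport along a Reeb orbit is the derivative of the Reeb flow. Hence the linearized return map at $y$ has finite order on $Q_1$.

By symmetry it has finite order on $Q_2$. So at some positive time the Reeb flow fixes a point of $M$ and has trivial derivative there. Being an isometry, it is then the identity.
\end{proof}

For the rest of this section we assume that $\cN_2=0$. In particular $V_2$ has rank $n_2$.

\begin{lemma}\label{retract}
On $U$ we have $E_1=d\varpi^{-1}(E_1\cap TY_0)$. In particular the orbits of $\TC$ are tangent to $E_1$.
\end{lemma}

\begin{proof}
Let $y\in U$ and $v\in T_yY$. The curve $s\mapsto\sigma(s)y$ and the vector field $\sigma(s)_*v$ along it extend holomorphically to $s=0$, where the field has the value $d\varpi(v)$. So $P_2\sigma(s)_*v$ is a $\C^*$-invariant section of the pull-back of $Q_2$ to $\C$.

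The action on the fibre at $0$ is trivial, because $\cN_2=0$. An invariant section vanishing to finite positive order at $0$ would have a leading coefficient of non-zero weight. So our section vanishes at $0$ if and only if it vanishes identically, that is, if and only if $v\in E_1$.

Finally, $d\varpi$ maps the tangent spaces of the orbits into $\C\xi$. This proves the second statement on $U$, hence on $Y$.
\end{proof}

\subsection{Rotation Numbers and Chern Classes}
The quotient $B=Y_0/\TC$ is a normal projective variety with quotient singularities, and so it is $\Q$-factorial. Since $\T_0$ acts faithfully on $\cN$,
\begin{equation}\label{dimB}
\dim B=n-\operatorname{rank}\cN\le n+1-\dim\T\le n+1-k.
\end{equation}
For a sufficiently divisible $m_0$, the functions of weight $m_0\chi$ on $Y_0$ are the local sections of an ample line bundle $L_0$ on $B$.

The invariant $1$-forms on $Y_0$ which kill $\xi$ make up the sheaf of reflexive differentials on $B$. This sheaf splits as $A_1\oplus A_2$, where $A_i$ consists of the invariant sections of $V_i^*$. Let $\phi:\hat B\to B$ be a projective resolution which is an isomorphism over the smooth locus. We also write $V_i$ for the corresponding saturated subsheaves of $T\hat B$.

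Reflexive differentials on quotient singularities lift holomorphically to resolutions \cite[\S1]{St}. Decomposing the logarithmic derivatives of transition functions therefore gives, for $L\in\operatorname{Pic}(B)\otimes\Q$,
$$\phi^*c_1(L)=c'(L)+c''(L)\in H^1(\hat B,\Omega^1).$$
Here $c'(L)$ comes from $H^1(B,A_1)$ and is represented by a cocycle of forms vanishing on $V_2$. Similarly $c''(L)$ comes from $H^1(B,A_2)$ and is represented by forms vanishing on $V_1$.

Let $\Lambda\subset\R$ be the $\Q$-span of the numbers $\beta(\xi)/\chi(\xi)$, where $\beta$ runs over the characters of $\T$. It has dimension $k$ and generates the field $K_\xi$.

\begin{lemma}\label{rotation}
For each $\lambda\in\Lambda$ there is $L\in\operatorname{Pic}(B)\otimes\Q$ with $c''(L)=\lambda\,c''(L_0)$.
\end{lemma}

\begin{proof}
The numbers with this property form a $\Q$-vector space containing $1$. Let $D$ be the determinant of one of the weight bundles in $\cN=\cN_1$. Extend the character by which $\T_0$ acts on $D$ to a character $\beta$ of $\T$. By faithfulness, these characters and $\chi$ span all characters over $\Q$. So it suffices to treat $\beta(\xi)/\chi(\xi)$.

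Along $Y_0$ we have $E_2\subset TY_0$. So \eqref{bott} restricts to $Y_0$, where it preserves the weight bundles and induces a partial connection on $D$. After twisting the action by $\beta^{-1}$, some power $D^m$ descends to a line bundle $L$ on $B$. Local frames of $L$ give frames $s_a$ of $D^m$ with $\mathcal L_\xi s_a=-m\beta(\xi)s_a$. Write $\nabla s_a=\theta_a s_a$. Then $\theta_a$ is an invariant section of $E_2^*$ with $\theta_a(\xi)=-m\beta(\xi)$.

Let $u_a$ be local frames of $L_0$, and put $\lambda=m\beta(\xi)/(m_0\chi(\xi))$. Then
$$\theta_a+\lambda\,d\log u_a|_{E_2}$$
kills $\xi$, and so is a section of $A_2$. The differences of these sections are the $A_2$-components of $d\log(s_a/s_b)+\lambda\,d\log(u_a/u_b)$. Hence $c''(L^{-1})=\lambda\,c''(L_0)$.
\end{proof}

\begin{prop}\label{rational}
Let $G\subsetneq G'$ be algebraically integrable foliations on $\hat B$, where $G=0$ is allowed. Assume that at a general point $G\subset V_1$ and $G'=G\oplus(G'\cap V_2)$. Assume also that smooth projective models of the general leaves of $G$ have first Betti number zero. Then $\xi$ is quasi-regular.
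\end{prop}

\begin{proof}
Let $p$ be the rank of $G$. Take an algebraic one-parameter family of leaves of $G$, containing a general one, inside a general leaf of $G'$. Compactifying and resolving it, we get a projective manifold $Z$ of dimension $p+1$, a fibration $f:Z\to\Sigma$ over a smooth curve, and a morphism $Z\to\hat B$. The general fibre of $f$ is a model of a leaf of $G$, and $Z\to B$ is generically finite onto its image. Let $[f]$ be the class of a fibre.

Let $L\in\operatorname{Pic}(B)\otimes\Q$ be ample, and let $c=c'+c''$ be the pull-back to $Z$ of the decomposition of its Chern class. At a general point $P_1$ maps the tangent space of $Z$ into $G$. So any $p+1$ forms of the cocycle representing $c'$ have zero wedge product, and
\begin{equation}\label{nilp}
(c')^{p+1}=0.
\end{equation}

The forms $\theta$ of the cocycle representing $c''$ vanish on the general fibres, so $\theta\wedge df=0$. At a general point of a component $D$ of any fibre, $f$ is a power of a local equation of $D$. Hence $\theta$ restricts to zero on $D$. Therefore $c''$ vanishes on a smooth model of every component of every fibre.

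Let $\Sigma^\circ\subset\Sigma$ be an affine open set over which $f$ is smooth. There $R^1f_*\C=0$, and $H^2(\Sigma^\circ,\C)=0$. By the Leray spectral sequence $c''$ vanishes on $f^{-1}(\Sigma^\circ)$. So $c''$ is a complex linear combination of components of fibres. Apply Zariski's lemma to its real and imaginary parts, on a general complete intersection surface. As $c''$ vanishes on all these components, we obtain $c''=\tau(L)[f]$ for some $\tau(L)\in\C$. For $p=0$ this is obvious.

Now \eqref{nilp} and $[f]^2=0$ give
$$\tau(L)=\frac{c^{p+1}}{(p+1)\,c^p\cdot[f]},$$
which is a positive rational number.

Given $\lambda\in\Lambda$, choose $L$ as in Lemma \ref{rotation}. Adding an integer to $\lambda$, we may assume that $L$ is ample. Then $\lambda=\tau(L)/\tau(L_0)\in\Q$. So $\Lambda=\Q$, and $\xi$ is quasi-regular.
\end{proof}

The use of Demailly's theorem to obtain integrability of a summand, as in the next proof, goes back to H\"oring \cite{Ho07}.

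\begin{prop}\label{integrable}
If $\xi$ is irregular, then $E_1$ is integrable.
\end{prop}

\begin{proof}
We first show that the $\Q$-divisor $\phi^*\det A_2$ is pseudo-effective. Suppose instead that it is negative on a movable class $\gamma_0$. Define $\gamma$ by $\gamma\cdot D=\gamma_0\cdot\phi^*\phi_*D$. This class is movable and vanishes on the exceptional divisors. So slopes with respect to $\gamma$ can be computed over the smooth locus of $B$, where $T\hat B=V_1\oplus V_2$ and $V_2=A_2^*$. In particular $\mu:=\mu_{\max}(V_2)>0$.

Let $G_2\subset V_2$ be the maximal destabilizing subsheaf. Let $G\subset V_1$ be the largest term of the Harder--Narasimhan filtration all of whose slopes are at least $\mu$; it may be zero. Let $G'$ be the saturation of $G\oplus G_2$ in $T\hat B$. For $F=G'$, and for $F=G$ if $G\ne0$, we have
$$\mu_{\min}(F)\ge\mu\ge\mu_{\max}(T\hat B/F).$$
By \eqref{slope} and Theorem \ref{CPthm}, both are algebraically integrable foliations with rationally connected general leaves. Proposition \ref{rational} now shows that $\xi$ is quasi-regular, a contradiction.

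Over the smooth locus of $B$, pulling back forms gives a non-zero invariant morphism from the pull-back of $\det A_2$ to the line bundle $\det V_2^*$ on $Y_0$. Hence $\det V_2^*$ has an invariant singular metric of semipositive curvature outside codimension two, and so on all of $Y_0$. Apply Lemma \ref{demailly} to the inclusion $\det V_2^*\subset\Omega^{n_2}_{Y_0}$. It shows that $E_1\cap TY_0$ is integrable. By Lemma \ref{retract}, so is $E_1$.
\end{proof}

\subsection{Proofs of Theorem \ref{general} and Theorem \ref{main}(1)}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{both} we can number the summands so that $\cN_2=0$. Then (1) is Lemma \ref{retract}, and (2) is Proposition \ref{integrable}.

Let $\lambda\in\Lambda$, and take $L$ as in Lemma \ref{rotation}. The class $\phi^*(c_1(L)-\lambda c_1(L_0))$ equals $c'(L)-\lambda c'(L_0)$. Since $A_1$ has rank $\dim B-n_2$, all powers of this class with exponent greater than $\dim B-n_2$ vanish. So $\lambda$ is a root of multiplicity at least $n_2$ of
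$$\big(c_1(L)-x\,c_1(L_0)\big)^{\dim B}\in\Q[x].$$
This polynomial has degree $\dim B$, because $L_0$ is ample. Hence $\lambda$ is algebraic of degree at most $\dim B/n_2$.

Thus $K_\xi$ is a number field. It has finitely many proper subfields and none contains $\Lambda$, so $\Lambda$ contains a primitive element. This gives $n_2d\le\dim B$, and (3) follows from \eqref{dimB}. Equality is attained in Example \ref{sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Passing to the universal cover, we may assume that $M$ is simply connected. Suppose that $\xi$ is irregular, and let $\T$ be the closure of its flow. By Lemma \ref{both} we may assume that $\cN_2=0$. By Lemma \ref{retract} and Proposition \ref{integrable}, the hypotheses of Proposition \ref{algebraic} hold.

By Lemma \ref{retract}, $E_1$ is the inverse image of $V_1$ under the dominant rational map $Y\dashrightarrow\hat B$ induced by $\varpi$. So the general leaf of $V_1$ is dominated by a general leaf of $E_1$. By Proposition \ref{algebraic} it is algebraic and its smooth projective models have trivial Albanese variety. Their first Betti number is therefore zero. Proposition \ref{rational}, with $G=V_1$ and $G'=T\hat B$, shows that $\xi$ is quasi-regular. This is a contradiction.
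\end{proof}

\section{Joins and Examples}\label{joins}

\subsection{Proof of Theorem \ref{main}(2)}
We use two facts from \cite[Lemma 3.9 and Proposition 3.10]{BHLT}. The first is the orbifold de Rham theorem: a compact K\"ahler orbifold with trivial orbifold fundamental group and a parallel orthogonal splitting into complex subbundles is the corresponding product. The second says that a reducible \emph{quasi-regular} Sasakian structure on a compact simply connected manifold is the join of two compact simply connected Sasaki manifolds, namely circle orbibundles over the two factors.

\begin{proof}[Proof of Theorem \ref{main}(2)]
By part (1), the orbit space $\cZ$ of $\xi$ is a compact K\"ahler orbifold. Its orbifold fundamental group is trivial. Proposition \ref{continue}(2), applied with both numberings, gives closed semipositive $(1,1)$-forms $\omega_1$ and $\omega_2$ on $Y$ with kernels $E_2$ and $E_1$. They descend to $\cZ$, where $\omega_1+\omega_2$ is locally a product K\"ahler form. Hence $\cZ=\cZ_1\times\cZ_2$, with $\cZ_i$ tangent to $\nu_i$.

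Restrict the K\"ahler form $d\eta$ to the two slices through a regular point, and pull these restrictions back to forms $\alpha_1,\alpha_2$ on $\cZ$. Since $H^1(\cZ_i,\R)=0$, the K\"unneth formula gives $[d\eta]=[\alpha_1+\alpha_2]$. By the $dd^c$-lemma on $\cZ$ we have $\alpha_1+\alpha_2=d\eta+dd^c\varphi$ for a basic function $\varphi$. The Sasakian structure with contact form $\eta+d^c\varphi$ is quasi-regular and reducible along the given splitting. It is therefore a join.
\end{proof}

\begin{proof}[Proof of Corollary \ref{deRham}]
The structure is quasi-regular by Theorem \ref{main}(1), so the second fact above applies to it directly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{type}]
A join is holomorphically reducible, and a change of potential does not affect $\nu$. Conversely, given a holomorphic splitting, Theorem \ref{main}(1) provides the quotient orbifold $\cZ$. It remains to see that the summands are integrable.

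In the positive case the variety underlying $\cZ$ is $\Q$-factorial, klt and of Fano type, and its tangent sheaf splits. On such a variety both summands are integrable by \cite[Theorem 1.1]{Ho26}. In the other cases $\cZ$ has a K\"ahler--Einstein orbifold metric. As in \cite{Be}, the Bochner formula makes the holomorphic projections $P_i$ parallel, so their images are integrable.
\end{proof}

\begin{rem}\label{open}
Let $E$ be a vector bundle of rank at least two with a holomorphic connection on a simply connected projective manifold. The connection splits the tangent bundle of $\mathbb P(E)$, and hence gives a holomorphic splitting on a simply connected regular Sasaki manifold over $\mathbb P(E)$. The horizontal summand is integrable exactly when the connection is projectively flat. So Theorem \ref{main}(2) without integrability would imply that all such connections are projectively flat. This is closely tied to Atiyah's question on flat holomorphic connections \cite{At}, and we do not decide it.
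\end{rem}

\subsection{Irregular Structures with a Holomorphic Splitting}

\begin{example}\label{sharp}
Fix $m\ge1$ and $2\le k\le d$. Let $K$ be a totally real number field of degree $d$, with embeddings $\sigma_1,\dots,\sigma_d$. These embed $\Gamma=\mathcal O_K[i]^m$ as a lattice in $(\C^m)^d$. For a totally positive $a\in\mathcal O_K$, the Hermitian form
$$H_a(x,x')=\sum_{l=1}^d\sigma_l(a)\langle x_l,x'_l\rangle$$
is positive definite. Its imaginary part is integral on $\Gamma$, being a trace from $\mathcal O_K$. So it defines an ample line bundle on the torus $A=(\C^m)^d/\Gamma$.

Choose such an $a$ which generates $K$. For $1\le j\le k$ put $a_j=a^{j-1}$, and let $L_j$ be a line bundle with form $H_{a_j}$. Let $Y$ be the complement of the zero section in $\bigoplus L_j^{-1}$. It is the cone over a fibre join in the sense of Yamazaki \cite{Ya}, and the fibrewise rotation with weights $\sigma_1(a_j)$ is the Reeb field $\xi$ of a Sasakian structure. This structure has rank $k$, its field is $K_\xi=\sigma_1(K)$, and $n+1=md+k$.

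The manifold $Y$ is the quotient of $(\C^m)^d\times(\C^k\setminus\{0\})$ by the maps
$$(x,u_j)\mapsto\big(x+\gamma,\ c_j(\gamma)\,e^{-\pi H_{a_j}(x,\gamma)}u_j\big),\qquad\gamma\in\Gamma,$$
for suitable constants $c_j(\gamma)$. If $v$ lies in the first factor $\C^m$, then $H_{a_j}(v,\gamma)=\sigma_1(a_j)H_1(v,\gamma)$. So these maps change the constant vector field $v$ by a multiple of $\xi$. Hence $\xi$ and the fields $v$ span an invariant subbundle $E_2$ of $TY$. Together with $E_1=\ker dx_1$ it defines a holomorphic splitting with integrable summands.

Here $n_2=m$, so $n_2d=n+1-k$. This shows that Theorem \ref{general}(3) is sharp, and that the hypothesis on $\pi_1(M)$ cannot be omitted from Theorem \ref{main}(1).
\end{example}

\begin{example}
The summand $\nu_2$ in Theorem \ref{general} need not be flat. In Example \ref{sharp}, the map $x\mapsto\sum x_l$ induces a submersion $Y\to A\to\C^m/\Z[i]^m$ whose differential is an isomorphism on $Q_2$. Let $W$ be any projective manifold with a finite map onto $\C^m/\Z[i]^m$, and let $Y_W$ be a component of the fibre product of $Y$ and $W$. The $L_j$ remain ample after this finite base change. So $Y_W$ is again the cone over an irregular Sasaki manifold.

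The tangent bundle of the fibres of $Y_W\to W$ and the inverse image of $E_2$ define a holomorphic splitting. Its second summand is the pull-back of $TW$, and $W$ can be chosen of general type.
\end{example}

\end{document}
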